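# Hilsum–Skandalis maps of arbitrary groupoids as left exact functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Townsend proved that, in a category with finite limits, Hilsum–Skandalis maps between stably Frobenius groupoids are the same as stably Frobenius adjunctions between their categories of actions. We prove a representation theorem, and a Morita theorem, with no hypothesis on either groupoid. The main tool is an automatic descent theorem for left exact functors. We also determine exactly when the adjunction form of the theorem holds, and extend the representation to internal categories and to Lie groupoids. In particular, two Lie groupoids are Morita equivalent if and only if their categories of submersive actions are equivalent as abstract categories.

## 1. Introduction

### 1.1 Definitions

Let $\mathcal C$ have finite limits, and let $B$ be an internal category with source and target $s,t:B_1\to B_0$. A *$B$-object* is an object $X$ with an anchor $a:X\to B_0$ and an associative, unital action $gx$. The action is defined when $s(g)=a(x)$, and $a(gx)=t(g)$. Elements always mean generalized elements. We write:

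- $\mathcal C^B$ for the category of $B$-objects;
- $U_B:\mathcal C^B\to\mathcal C/B_0$ for the forgetful functor, and $|X|$ for the underlying object in $\mathcal C$;
- $\Delta_B:\mathcal C\to\mathcal C^B$ for the trivial action functor $Z\mapsto B_0\times Z$;
- $W_B$ for $B_1$, with anchor $t$ and action by composition.

A *$\mathcal C$-functor* is a functor $R:\mathcal C^B\to\mathcal C^A$ with a specified natural isomorphism $R\Delta_B\cong\Delta_A$. Morphisms of $\mathcal C$-functors are natural transformations compatible with these isomorphisms. An adjunction $L\dashv R$ is *over $\mathcal C$* if $R$ is a $\mathcal C$-functor. When $\Delta_A$ and $\Delta_B$ have left adjoints, taking mates gives the definition used in [T2].

An adjunction $L\dashv R$ is *stably Frobenius* if the canonical map
$$L(Y\times_{RZ}RX)\to LY\times_ZX$$
is always invertible. It is *Frobenius* if this holds for $Z=1$. Both properties are closed under composition, and pullback adjunctions between slices are stably Frobenius. A groupoid $H$ is *stably Frobenius* if $\Delta_H$ has a stably Frobenius left adjoint. This means that orbit objects exist and are stable under pullback.

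A *bimodule* from $A$ to $B$ is an object $P$ with a left $A$-action along $\pi:P\to A_0$ and a commuting right $B$-action along $q:P\to B_0$, each anchor being invariant under the other action. For groupoids, a *Hilsum–Skandalis map* (HS map) $H\to G$ is a bimodule such that $\pi$ is an effective descent morphism and
$$P\times_{G_0}G_1\to P\times_{H_0}P,\qquad(p,g)\mapsto(p,pg)$$
is invertible. HS maps and bimodule maps form a category $\mathrm{HS}(H,G)$.

Let $\bar P$ denote $P$ with the reversed actions $g\cdot p=pg^{-1}$ and $p\cdot h=h^{-1}p$. An HS map $P$ is *biprincipal* if $\bar P$ is also an HS map.

### 1.2 Previous results

The strongest representation theorem I know in this setting is the following.

**Theorem (Townsend [T2]).** *If $H$ and $G$ are both stably Frobenius, then $\mathrm{HS}(H,G)$ is equivalent to the category of stably Frobenius adjunctions $\mathcal C^H\rightleftarrows\mathcal C^G$ over $\mathcal C$.*

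Townsend deduces a Morita theorem under the same hypotheses. His earlier paper [T1] treats discrete $H$. It also shows that Frobenius implies stably Frobenius when $H=1$ and $G$ is a group whose orbit adjunction is Frobenius.

The hypothesis is a real restriction. It fails for some localic groupoids [T1]. It fails even for the group of order two in affine schemes: the involution $x\mapsto-x$ of $\mathbb Z[x]$ has invariants $\mathbb Z[x^2]$, but it acts trivially on $\mathbb F_2[x]$.

Bicategories of anafunctors and bibundles in general sites are developed by Roberts [Ro] and Meyer–Zhu [MZ]. Manuell and Wrigley [MW] recently proved that a fully faithful internal functor that is of effective descent on objects induces an equivalence of action categories. This gives the passage from generalized maps to functors for arbitrary internal categories. Our concern is the converse: which functors arise, and do they determine the map?

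For categories internal to a topos, Morita theory is due to Bunge [Bu]. In a category with finite limits, Townsend [T3] leaves the correct notion of Morita equivalence of internal categories to later work.

### 1.3 New results

**Theorem A.** *Let $G$ and $H$ be any groupoids in any category $\mathcal C$ with finite limits.*

1. *The associated bundle construction $P\mapsto P^*$ is a fully faithful functor from $\mathrm{HS}(H,G)$ to the category of $\mathcal C$-functors $\mathcal C^G\to\mathcal C^H$, and $P^*W_G\cong P$. For a $\mathcal C$-functor $R$, the following are equivalent:*
   - *(a) $R\cong P^*$ for an HS map $P$;*
   - *(b) $R$ preserves finite limits and effective descent morphisms;*
   - *(c) $R$ preserves finite limits, and $RW_G\to1$ factors through no proper subobject of $1$;*
   - *(d) $U_HR$ has a Frobenius left adjoint;*
   - *(e) $U_HR$ has a stably Frobenius left adjoint.*
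2. *The right adjoint of every Frobenius adjunction $\mathcal C^H\rightleftarrows\mathcal C^G$ over $\mathcal C$ satisfies these conditions.*
3. *If $H$ is stably Frobenius, every $P^*$ has a stably Frobenius left adjoint. Hence HS maps, Frobenius adjunctions over $\mathcal C$, and stably Frobenius adjunctions over $\mathcal C$ form equivalent categories. If $H$ is not stably Frobenius, this fails already for $G=1$.*
4. *A $\mathcal C$-functor $\mathcal C^G\to\mathcal C^H$ is an equivalence if and only if it is isomorphic to $P^*$ with $P$ biprincipal.*

Part 3 contains Townsend's theorem. It removes the hypothesis on $G$, shows that stability of the adjunction is automatic, and shows that the adjunction formulation needs the hypothesis on $H$. Parts 1 and 4 need neither hypothesis.

The support condition in (c) cannot be dropped. For a nontrivial group $G$ in sets, the fixed point functor is a left exact $\mathbf{Set}$-functor that sends $W_G$ to $\varnothing$.

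For internal categories, call a bimodule $P$ from $A$ to $B$ *Cauchy* if it is locally a retract of a representable. Precisely, there must be an effective descent morphism $V\to A_0$ and a map $b:V\to B_0$ such that $V\times_{A_0}P$ is a retract of
$$B(-,b):=V\times_{b,B_0,t}B_1$$
as a right $B$-object over $V$. For groupoids the idempotent defining the retract is an identity, so Cauchy bimodules are exactly HS maps.

**Theorem B.** *Let $A$ and $B$ be any internal categories in a category $\mathcal C$ with finite limits. Consider the $\mathcal C$-functors $R:\mathcal C^B\to\mathcal C^A$ such that:*

- *(i) $R$ preserves morphisms whose underlying map in $\mathcal C$ is of effective descent;*
- *(ii) $U_AR$ has a left adjoint satisfying the stable Frobenius condition for the maps $\Delta_BZ'\to\Delta_BZ$ induced by maps $Z'\to Z$ of $\mathcal C$.*

*Then $R\mapsto RW_B$ is an equivalence from the category of these functors to the category of Cauchy bimodules. Non-invertible morphisms are included on both sides.*

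Example 6.1 shows that (i) is not automatic even for equivalences, so Theorem A(4) is special to groupoids.

Hilsum–Skandalis maps arose in differential geometry, where finite limits do not exist. Let $\mathbf{Man}$ be the category of Hausdorff, second countable smooth manifolds, whose components may have different dimensions. For a Lie groupoid $G$ in $\mathbf{Man}$, let $\mathbf{Man}^G$ consist of the $G$-manifolds whose anchor is a submersion, with all smooth equivariant maps. In the definition of an HS map, $\pi$ is now a surjective submersion.

**Theorem C.** *Let $G$ and $H$ be Lie groupoids.*

1. *$\mathrm{HS}(H,G)$ is equivalent to the category of $\mathbf{Man}$-functors $\mathbf{Man}^G\to\mathbf{Man}^H$ that preserve the terminal object, pullbacks of submersions, and surjective submersions.*
2. *Every equivalence of abstract categories $\mathbf{Man}^G\to\mathbf{Man}^H$ is isomorphic to $P^*$ with $P$ biprincipal. Thus $G$ and $H$ are Morita equivalent if and only if $\mathbf{Man}^G\simeq\mathbf{Man}^H$.*

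Recovering a torsor by applying a functor to the regular representation is a classical idea from Tannaka duality; see for example [Lu]. The main new ingredient in Theorem A is Theorem 4.1, which obtains effective descent from left exactness alone.

## 2. Descent sites

The following axioms, a variant of Joyal's clans and of the pretopologies in [MZ], let us treat both settings together.

A *descent site* is a category with a terminal object, a class of *display maps*, and a subclass of *covers*, such that:

- **(S1)** Both classes contain the isomorphisms and are closed under composition. Every $X\to1$ is a display map. Pullbacks of display maps exist, and both classes are stable under pullback.
- **(S2)** For a cover $P\to X$, pullback is an equivalence from the display maps into $X$, viewed as a full subcategory of the slice, to the display maps into $P$ equipped with descent data.
- **(S3)** A display map is a cover if its pullback along some cover is a cover.

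We use two examples.

*Finite limits.* All maps are display maps, and the covers are the effective descent morphisms. We use these standard facts [Gi, JST]: effective descent morphisms include the split epimorphisms, they are stable under pullback and composition, and if $gf$ is of effective descent then so is $g$. These facts give (S1) and (S3), while (S2) is the definition.

*Manifolds.* Display maps are submersions and covers are surjective submersions. Axiom (S2) follows by pulling back along local sections and gluing over a countable open cover of the base.

**Lemma 2.1.** *In a descent site, every cover is the coequalizer of its kernel pair. If the pullback of $f:Y\to X$ along a cover is a display map, a cover, or an isomorphism, then so is $f$.*

*Proof.* For the first claim, apply full faithfulness in (S2) to maps $X\to X\times Z$ over $X$.

Suppose the pullback of $f$ is a display map. By (S2), its canonical descent datum comes from a display map $Y'\to X$. By the first claim, $Y$ and $Y'$ are coequalizers of the same pair, so they are isomorphic over $X$. Thus $f$ is a display map. The other two cases now follow from (S3) and (S2). ∎

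For an internal category $B$ in a descent site we require $s,t$ to be covers, and we require objects of $\mathcal C^B$ to have display anchors. Both conditions are automatic in the first example. For HS maps we require $\pi$ to be a cover.

**Lemma 2.2.** *$\mathcal C^B$ is a descent site, with display maps and covers defined on underlying maps.*

*Proof.* The terminal object is $B_0$, and pullbacks of display maps are computed in $\mathcal C$. So (S1) and (S3) are inherited.

For (S2), let $P\to X$ be an equivariant cover, and let $Q\to P$ be an equivariant display map with an equivariant descent datum. In $\mathcal C$ it descends to a display map $Y\to X$, and $Q\to Y$ is a cover. Then $B_1\times_{B_0}Q\to B_1\times_{B_0}Y$ is a cover with kernel pair $B_1\times_{B_0}(Q\times_YQ)$.

Equivariance of the descent datum says that the action preserves the relation $Q\times_YQ$. So the action descends to $Y$ by Lemma 2.1. The action laws, and the equivariance of $Y\to X$ and of descended morphisms, hold because covers are epimorphisms. ∎

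## 3. The bimodule of a left exact functor

In this section $\mathcal C$ is a descent site. We assume that either $\mathcal C$ is the first example or $B$ is a groupoid. Write $W=W_B$.

Let $R:\mathcal C^B\to\mathcal C^A$ be a $\mathcal C$-functor that is *left exact*, meaning that it preserves the terminal object and pullbacks of display maps.

A morphism $X\to\Delta_BZ$ is the same as an invariant map $u:|X|\to Z$. Applying $R$ gives an invariant map $u^R:|RX|\to Z$. For a display map $Z'\to Z$, write $X\times_ZZ'$ for $X\times_{\Delta_BZ}\Delta_BZ'$; the action is on the first factor. Left exactness gives a natural identification
$$R(X\times_ZZ')=RX\times_ZZ'.\tag{1}$$

The source map $s:W\to B_0$ is invariant. Put $FX=W\times_{B_0}|X|$, and let $\mu_X:FX\to X$ be the action map. This is a cover. In the first example, its underlying map is a split epimorphism. For a groupoid, the isomorphism
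$$FX\to W\times X,\qquad(g,x)\mapsto(g,gx)\tag{2}$$
identifies $\mu_X$ with a pullback of the cover $W\to1$.

Put $P=RW$, with anchor $\pi$, and put $q=s^R$. By (1), $R\mu_X$ is a morphism $P\times_{B_0}|X|\to RX$. We write it as $(p,x)\mapsto p*x$, and abbreviate $p*g$ to $pg$ when $X=W$. The following identities hold:

- **(P1)** $(Rf)(p*x)=p*f(x)$ for every morphism $f$ of $\mathcal C^B$;
- **(P2)** $u^R(p*x)=u(x)$ for every invariant map $u$;
- **(P3)** $(pg)*x=p*(gx)$ and $p1=p$;
- **(P4)** $(hp)*x=h(p*x)$ for arrows $h$ of $A$.

Indeed, when $R$ is the identity, (P1)–(P3) are the equations in $\mathcal C^B$ expressing equivariance, invariance and the action laws. Applying $R$ to these equations and using (1) gives the general case. Identity (P4) says that $R\mu_X$ is equivariant.

By (P2), $q(pg)=s(g)$, so $P$ is a bimodule. Applying (P1) and (P2) to the projections of $X\times_ZZ'$ gives
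$$p*(x,z')=(p*x,z').\tag{3}$$

**Lemma 3.1.** *Let $R,R'$ be left exact $\mathcal C$-functors, and suppose that every $R\mu_X$ is a cover. Then $\alpha\mapsto\alpha_W$ is a bijection from morphisms $R\to R'$ to bimodule maps $RW\to R'W$.*

*Proof.* A morphism $\alpha$ satisfies $u^{R'}\alpha_X=u^R$ for every invariant map $u$. So $\alpha_W$ commutes with $q$, and $\alpha_{FX}=\alpha_W\times1$. Naturality at $\mu_X$ gives
$$\alpha_X(p*x)=\alpha_W(p)*x.$$
Thus $\alpha_W$ is a bimodule map. It determines $\alpha$ because $R\mu_X$ is an epimorphism.

Conversely, let $f:RW\to R'W$ be a bimodule map. Let $N\rightrightarrows FX$ be the kernel pair of $\mu_X$. Then $RN$ is the kernel pair of the cover $R\mu_X$.

Take $n=((g_1,x_1),(g_2,x_2))$ in $N$. By (P1) and (3), the two projections of $p*n$ are $(pg_i,x_i)$ for $i=1,2$. Moreover
$$f(pg_i)*x_i=f(p)*(g_ix_i),$$
which does not depend on $i$. Since $R\mu_N$ is an epimorphism, the map $(p,x)\mapsto f(p)*x$ coequalizes $RN\rightrightarrows RFX$.

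So there is a unique $\alpha_X$ with $\alpha_X(p*x)=f(p)*x$. It is natural by (P1) and compatible with the $\mathcal C$-structures by (P2). Finally $\alpha_W=f$ by (P3). ∎

Now let $B=G$ and $A=H$ be groupoids. Applying $R$ to (2) gives a natural isomorphism
$$\theta_X:P\times_{G_0}|X|\xrightarrow{\ \cong\ }P\times_{H_0}RX,\qquad(p,x)\mapsto(p,p*x).\tag{4}$$

**Proposition 3.2.** *The functor $R\mapsto RW$ is an equivalence from the category of left exact $\mathcal C$-functors $\mathcal C^G\to\mathcal C^H$ for which $RW\to1$ is a cover to $\mathrm{HS}(H,G)$. All such functors preserve display maps and covers. Every morphism of $\mathrm{HS}(H,G)$ is invertible.*

*Proof.* For such an $R$, taking $X=W$ in (4) shows that $RW$ is an HS map. Also (4) identifies $R\mu_X$ with a pullback of the cover $P\to1$. So Lemma 3.1 gives full faithfulness.

Let $P$ be an HS map and let $X\in\mathcal C^G$. The display map $P\times_{G_0}|X|\to P$ of $\mathcal C^H$ has a descent datum along the cover $P\to1$: over $(p,pg)$, it sends $(p,x)$ to $(pg,g^{-1}x)$. By Lemma 2.2 it descends to an object $P^*X$, functorially in $X$. Thus there is a natural isomorphism
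$$P\times_{G_0}|X|\cong P\times_{H_0}P^*X,\qquad(p,x)\mapsto(p,[p,x]),$$
with $[pg,x]=[p,gx]$.

As a functor from $\mathcal C^G$ to $\mathcal C^H/P$, the left side preserves the terminal object, display maps, covers, and pullbacks of display maps. By Lemma 2.1, so does $P^*$.

For $X=\Delta_GZ$, the descent datum is the canonical one on $P\times\Delta_HZ$. This makes $P^*$ a $\mathcal C$-functor, with $u^{P^*}[p,x]=u(x)$.

For $X=W$, the isomorphism $(p,g)\mapsto(p,pg)$ carries the descent datum to the canonical one on $P\times_{H_0}P$. So $p\mapsto[p,1]$ is an isomorphism $P\to P^*W$ in $\mathcal C^H$, and it commutes with $q$. The element $[p,(1,x)]$ of $P^*FX$ has projections $[p,1]$ and $x$, and $P^*\mu_X$ sends it to $[p,x]$. Hence $[p,1]*x=[p,x]$. In particular $P\to P^*W$ is an isomorphism of bimodules.

Finally, let $f:P\to P'$ be a morphism of HS maps. Both sides of
$$1\times f:P\times_{H_0}P\to P\times_{H_0}P'$$
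are identified with $P\times_{G_0}G_1$, compatibly with $1\times f$. So $f$ is invertible by Lemma 2.1. ∎

The correspondence respects composition: $P^*Q^*$ corresponds to $P^*Q$, which is the usual composite $(P\times_{G_0}Q)/G$. By (P1) and (3), its right action is
$$(p*y)k=p*(yk).\tag{5}$$

**Corollary 3.3.** *If two $\mathcal C$-functors $R,S$ as in Proposition 3.2 are mutually inverse up to isomorphism, then $P=RW_G$ is biprincipal. Conversely, if $P$ is biprincipal, then $P^*$ is an equivalence.*

*Proof.* Put $Q=SW_H$, and identify the bimodule $RQ$ with $W_H$. By (4), there is a unique map $\phi:P\to Q$ over $G_0$ such that $p*\phi(p)=1_{\pi(p)}$. By (P2), it is also a map over $H_0$. Uniqueness, with (P3), (P4) and (5), gives
$$\phi(pg)=g^{-1}\phi(p),\qquad\phi(hp)=\phi(p)h^{-1}.$$
So $\phi$ is a bimodule map $\bar P\to Q$. Symmetrically there is a bimodule map $\psi:\bar Q\to P$. The composites $\psi\phi$ and $\phi\psi$ are endomorphisms of HS maps, hence invertible. So $\bar P\cong Q$ is an HS map.

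Conversely, suppose $P$ is biprincipal. The map
$$P\times_{G_0}\bar P\cong H_1\times_{H_0}P\to H_1,\qquad(hp,p)\mapsto h$$
is invariant under the diagonal $G$-action. It therefore descends to a map $P^*\bar P\to W_H$, which is a bimodule map by (P4) and (5). By Proposition 3.2, $P^*\bar P^*\cong1$. By symmetry, $\bar P^*P^*\cong1$. ∎

## 4. Automatic descent

In Sections 4–6, $\mathcal C$ has finite limits and the covers are the effective descent morphisms. We regard $\mathcal C/I$ as the category of actions of the discrete groupoid on $I$.

We need one standard observation. Suppose that $G$ acts on $P$ on the right, that $\pi:P\to I$ is invariant, and that $P\times_{G_0}G_1\to P\times_IP$ is invertible. Then the kernel pair of $\pi$ is the action groupoid of $\bar P$. Descent data along $\pi$ are therefore $G$-objects over $\bar P$. So $\pi$ is of effective descent exactly when
$$K:\mathcal C/I\to\mathcal C^G/\bar P,\qquad KY=\bar P\times_I|Y|\tag{6}$$
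is an equivalence.

**Theorem 4.1.** *Let $G$ be any groupoid, and let $R:\mathcal C^G\to\mathcal C/I$ be any $\mathcal C$-functor preserving finite limits. Then the structure map $P=RW_G\to I$ is an effective descent morphism followed by a monomorphism.*

No images or coequalizers are assumed to exist. We construct the image using the fact that a constant endomap has at most one fixed point. This device is borrowed from type theory [KECA].

*Proof.* **Step 1: reduction to $I=1$.** Put $\mathcal C'=\mathcal C/I$ and $G'=I\times G$, so that $(\mathcal C')^{G'}=\mathcal C^G/\Delta_GI$. For $X\to\Delta_GI$, let $R'X$ be the pullback of
$$RX\to R\Delta_GI=I\times I$$
along the diagonal. Then $R'$ preserves finite limits. It sends $\Delta_GY\to\Delta_GI$ to $Y\to I$, so it is a $\mathcal C'$-functor. It sends $W_{G'}=W_G\times\Delta_GI$ to $P$.

Monomorphisms and effective descent morphisms in a slice are those of the ambient category. So we may assume $I=1$.

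**Step 2: construction of the image.** Put $\Gamma=R\bar P$, and define
$$\delta:P\to\Gamma,\qquad\delta(p)=p*p.$$
By (4) with $X=W_G$, every element of $P\times P$ has the form $(p,pg)$. By (P3),
$$\delta(pg)=p*\big(g\cdot(pg)\big)=p*p=\delta(p).$$
Thus $\delta\,\mathrm{pr}_1=\delta\,\mathrm{pr}_2$. In particular $\delta$ is an invariant map on $\bar P$, so we can form
$$c=\delta^R:\Gamma\to\Gamma.$$
Since $R$ preserves the product $\bar P\times\bar P$, we get $c\,\mathrm{pr}_1=c\,\mathrm{pr}_2$. By (P2), $c\delta=\delta$.

Let $E\to\Gamma$ be the equalizer of $c$ and $1_\Gamma$. Any two elements $e,e'$ of $E$ satisfy $e=c(e)=c(e')=e'$. So $E\to1$ is a monomorphism. Since $c\delta=\delta$, the map $\delta$ factors through $E$.

**Step 3: $P\to E$ is of effective descent.** Since $E\to1$ is monic, $P\times_EP=P\times P$. So we must show that
$$K:\mathcal C/E\to\mathcal C^G/\bar P,\qquad KY=\bar P\times\Delta_GY$$
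is an equivalence. Define
$$K'(Q\to\bar P)=RQ\times_\Gamma E.$$
For $Y$ over $E$ we have, naturally in $Y$,
$$K'KY\cong(\Gamma\times Y)\times_\Gamma E\cong E\times Y\cong Y.$$

For the other composite, note that $(pg^{-1})*(gx)=p*x$. Hence (4) is a natural isomorphism of $G$-objects over $\bar P$,
$$\theta_X:\bar P\times X\cong\bar P\times\Delta_GRX.$$
Now $KK'Q$ is the pullback of $\bar P\times\Delta_GRQ\to\bar P\times\Delta_G\Gamma$ along
$$\bar P\cong\bar P\times\Delta_GE\to\bar P\times\Delta_G\Gamma,\qquad p\mapsto(p,p*p).$$
Under $\theta$, this becomes the pullback of $\bar P\times Q\to\bar P\times\bar P$ along the diagonal. That pullback is $Q$, naturally in $Q$. ∎

## 5. Proof of Theorem A

The functor $Y\mapsto W_H\times_{H_0}|Y|$ is an equivalence $\mathcal C/H_0\simeq\mathcal C^H/W_H$. Its inverse is pullback along the unit $H_0\to H_1$. Under this equivalence $U_H$ becomes $W_H\times-$. This has two consequences.

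- $U_H$ has a stably Frobenius left adjoint.
- $U_H$ preserves effective descent morphisms. Together with Lemma 2.2, this shows that the covers of $\mathcal C^H$ are exactly its effective descent morphisms.

### Part 1

Full faithfulness and (a)⇒(b) follow from Proposition 3.2.

**(b)⇒(c).** The map $W_G\to1$ is of effective descent. So $RW_G\to1$ is a regular epimorphism.

**(c)⇒(a).** Put $P=RW_G$. By Theorem 4.1 applied to $U_HR$, the map $\pi:P\to H_0$ is a cover $P\to E$ followed by a monomorphism $m:E\to H_0$.

Consider the map $H_1\times_{H_0}E\to H_0$ sending $(h,e)$ to $t(h)$. Its composite with the regular epimorphism $H_1\times_{H_0}P\to H_1\times_{H_0}E$ is $(h,p)\mapsto\pi(hp)$, which factors through $m$. So the map itself factors through $m$.

Thus $E$ is a subobject of $1$ in $\mathcal C^H$, and $P\to1$ factors through it. By (c), $m$ is invertible. So $\pi$ is a cover, and Proposition 3.2 applies.

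**(a)⇒(e).** The functor $K$ of (6), with $I=H_0$, is an equivalence. By (4), $KU_HP^*$ is isomorphic to the pullback functor $\bar P\times-:\mathcal C^G\to\mathcal C^G/\bar P$. This has a stably Frobenius left adjoint.

**(e)⇒(d)** is immediate.

**(d)⇒(c).** Let $L\dashv U_HR$ be Frobenius. Since $U_H$ creates finite limits, $R$ preserves them. The adjunction gives a natural bijection
$$\mathcal C^G(LY,\Delta_GZ)\cong\mathcal C(|Y|,Z).$$
Let $u:L1\to\Delta_GH_0$ correspond to $1_{H_0}$. Put $P=U_HRW_G$, with structure map $\pi$. Frobenius reciprocity identifies $L\pi:LP\to L1$ with the projection $L1\times W_G\to L1$. So $L\pi$ is a regular epimorphism.

Suppose that $\pi$ factors through a monomorphism $m:E\to H_0$. The map $u\circ L\pi$ corresponds to $\pi$, so it factors through the monomorphism $\Delta_Gm$. Hence $u$ factors through $\Delta_Gm$. Transposing back, $1_{H_0}$ factors through $m$, so $m$ is invertible.

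### Part 2

If $R$ has a Frobenius left adjoint, then so does $U_HR$, by composition. This is (d).

### Part 3

An adjunction $L\dashv R$ is stably Frobenius exactly when, for every $Y$ and every $X\to LY$, the projection $Y\times_{RLY}RX\to RX$ is a universal arrow to $R$. The general case reduces to this one because
$$Y\times_{RZ}RX\cong Y\times_{RLY}R(LY\times_ZX).$$

Call an $H$-invariant map $Y\to Z$ an *$H$-quotient* if every invariant map out of $Y$ factors uniquely through it. Such a map is an epimorphism in $\mathcal C$. Suppose that $H$ is stably Frobenius, so that $H$-quotients exist and are stable under pullback.

We first show, following [T2], that
$$J:\mathcal C^G\to\mathcal C^{H\times G},\qquad JX=H_0\times X$$
has a stably Frobenius left adjoint.

Let $Y$ be an $(H\times G)$-object, with $H$-quotient $u:Y\to Z$. The anchor $Y\to G_0$ factors through $Z$. The map $G_1\times_{G_0}Y\to G_1\times_{G_0}Z$ is a pullback of $u$, hence an $H$-quotient. So the $G$-action descends to $Z$. The action laws hold because all pullbacks of $u$ are epimorphisms. For the same reason, a map $f$ from $Z$ to a $G$-object is equivariant whenever $fu$ is.

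Thus $G$-equivariant $H$-quotients exist and give universal arrows to $J$. Their pullbacks along $G$-maps are again $G$-equivariant $H$-quotients. This proves the claim about $J$.

Now let $P$ be an HS map. Let $\tilde P$ be the $(H\times G)$-object with action $(h,g)p=hpg^{-1}$. Apply (6) inside $\mathcal C^H$, to the groupoid $\Delta_HG$ and the cover $P\to1$. This gives an equivalence
$$\mathcal C^H\simeq\mathcal C^{H\times G}/\tilde P.$$
By (4), it identifies $P^*$ with $\tilde P\times J(-)$. This is a composite of two functors with stably Frobenius left adjoints, so $P^*$ has one.

The equivalence of the three categories now follows from Parts 1 and 2. Passing to left adjoints reverses morphisms, but all these morphisms are invertible.

Finally, for $G=1$ every $\mathcal C$-functor is isomorphic to $\Delta_H$, which corresponds to the HS map $H_0$. It has a stably Frobenius left adjoint only if $H$ is stably Frobenius.

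### Part 4

If a $\mathcal C$-functor is an equivalence, its adjoint inverse inherits a $\mathcal C$-structure compatible with the unit and counit. Both functors satisfy (b). Now apply Corollary 3.3. ∎

## 6. Internal categories: proof of Theorem B

Put $I=A_0$ and $W=W_B$.

### Full faithfulness

Condition (ii) implies that $R$ is left exact. Condition (i) implies that every $R\mu_X$ is a cover. So Lemma 3.1 applies.

### The bimodule $P=RW$ is Cauchy

We internalize the classical proof that small projective presheaves are retracts of representables; compare [Bu]. The $A$-action plays no role here, so we write $R$ for $U_AR$. Let $L\dashv R$, and put $Q=L1$.

By adjunction, the identity of $|Y|$ corresponds to an invariant map $u_Y:LY\to|Y|$. Write $u=u_1:Q\to I$. Condition (ii), applied to the terminal object and to $\Delta_B|Y|\to\Delta_BI$, says that
$$(L!,u_Y):LY\to Q\times_I|Y|$$
is invertible. We use it as an identification.

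Let $\eta:I\to RQ$ be the unit at $1$, so that $u^R\eta=1_I$. Under (1), the unit at $Y$ sends an element $y$ over $i$ to $(\eta(i),y)$. The counit is a map $\varepsilon_X:Q\times_I|RX|\to X$. For $r\in RX$ over $i$, for $y\in Q$ over $i$, and for any invariant map $w$ on $X$, it satisfies
$$(R\varepsilon_X)(\eta(i),r)=r,\qquad w(\varepsilon_X(y,r))=w^R(r).\tag{7}$$
The first equation is a triangle identity. The second holds because both sides have transpose $w^R$.

Pull back the cover $R\mu_Q$ along $\eta$ to obtain a cover $V\to I$. An element $v$ of $V$ over $i$ is a pair $(p_v,y_v)$ with $p_v*y_v=\eta(i)$. Then $\pi(p_v)=i$, and $u(y_v)=i$ by (P2).

Put $b(v)=q(p_v)$, which is also the anchor of $y_v$. Define maps
$$V\times_IP\xrightarrow{\ j\ }B(-,b)\xrightarrow{\ k\ }V\times_IP$$
by
$$j(v,p)=(v,\varepsilon_W(y_v,p)),\qquad k(v,g)=(v,p_vg).$$
By (P1), (3) and (7),
$$p_v*\varepsilon_W(y_v,p)=(R\varepsilon_W)(p_v*y_v,\,p)=p.$$
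So $kj=1$.

The map $k$ is clearly equivariant. For $j$, equation (7) gives $s(\varepsilon_W(y,p))=q(p)$. Naturality of $\varepsilon$ at the projection $FW\to W$, together with (7), gives
$$\varepsilon_{FW}(y,(p,g))=(\varepsilon_W(y,p),g).$$
Naturality at $\mu_W$ now gives $\varepsilon_W(y,pg)=\varepsilon_W(y,p)g$. So $j$ is equivariant, and $P$ is Cauchy.

### Every Cauchy bimodule arises

Enlarging the universe if necessary, let $\mathcal S$ be the topos of sheaves on $\mathcal C$ for the topology generated by the covers. The Yoneda embedding $\mathcal C\to\mathcal S$ is fully faithful and preserves finite limits. We use three further properties.

- A map of $\mathcal C$ is epic in $\mathcal S$ exactly when some cover factors through it, that is, exactly when it is a cover.
- Retracts of representables are representable, since $\mathcal C$ has equalizers.
- A sheaf over $I$ is representable if its pullback along some cover is. This follows from effective descent, as in Lemma 2.1.

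Let $P$ be Cauchy, witnessed by $V\to I$ and $b$. In $\mathcal S$, let $RX=P\otimes_BX$ be the coequalizer of the two action maps
$$P\times_{B_0}B_1\times_{B_0}X\rightrightarrows P\times_{B_0}X.$$
It carries an $A$-action because colimits in $\mathcal S$ are stable under pullback.

In the internal language of $\mathcal S$, define an $I$-indexed family of left $B$-objects by
$$Q_i(c)=\mathrm{Hom}_B(P_i,B(-,c)),$$
and define a map over $I$ by
$$\kappa:P_i\otimes_BX\to\mathrm{Hom}_B(Q_i,X),\qquad p\otimes x\mapsto\big(f\mapsto f(p)x\big).$$
These constructions are functorial in the family of right $B$-objects $P$, and they commute with base change in $I$.

For the family $B(-,b)$, the Yoneda lemma shows that the tensor product is $b^*X=V\times_{B_0}X$, that $Q=B(b,-)$, and that $\kappa$ is invertible. So, after pulling back to $V$:

- $P\otimes_B-$ is a retract of the left exact functor $b^*$;
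- $Q$ is a retract of the representable sheaf $B(b,-)$;
- $\kappa$ is a retract of an isomorphism.

Retracts of isomorphisms are isomorphisms, and pullback along $V\to I$ reflects isomorphisms. It follows that $RX$ and $Q$ are representable, that $R$ preserves finite limits, and that $\kappa$ is invertible.

Next, $R\Delta_BZ\cong R1\times Z\cong\Delta_AZ$, so $R$ is a $\mathcal C$-functor. The map $p\mapsto p\otimes1$ identifies $P$ with $RW$. As in Proposition 3.2, $p*x=p\otimes x$, so this is an isomorphism of bimodules.

Tensoring preserves epimorphisms of sheaves, which gives (i). Finally, $\kappa$ gives a natural bijection
$$(\mathcal C/I)(Y,U_ARX)\cong\mathcal C^B(Q\times_I|Y|,X).$$
For $X=\Delta_BZ$, it sends $f:|Y|\to Z$ to $f\circ\mathrm{pr}_2$. So condition (ii) is the canonical isomorphism
$$Q\times_I(|Y|\times_ZZ')\cong(Q\times_I|Y|)\times_ZZ'.\qquad∎$$

### Equivalences

The left adjoint $Y\mapsto W_A\times_{A_0}|Y|$ of $U_A$ satisfies the condition in (ii). So every $\mathcal C$-functor that is an equivalence satisfies (ii). By Theorem B, *such an equivalence comes from a Cauchy bimodule exactly when it satisfies (i)*. For groupoids (i) is automatic. For categories it is not.

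**Example 6.1.** Let $\mathcal C$ be the category of posets with suprema of increasing sequences, and monotone maps preserving them.

Let $M$ be the monoid $\{0<1<\dots<\infty\}$ under $\min$. Let $B$ have the discrete set of objects $\mathbb N$, with hom-posets
$$B(m,n)=\{0<\dots<\min(m,n)\}$$
and composition $\min$.

An $M$-object is an object $X$ with an increasing sequence of endomaps $e_n$ such that $e_me_n=e_{\min(m,n)}$ and $\sup e_n=1$. A $B$-object is a sequence $(X_n)$ with maps $i_n:X_n\rightleftarrows X_{n+1}:r_n$ such that $r_ni_n=1$ and $i_nr_n\le1$.

The functors $(X_n)\mapsto\varprojlim X_n$ and $X\mapsto(e_nX)$ are inverse $\mathcal C$-functors. This is Scott's limit–colimit coincidence [SP]; the inverse of $X\to\varprojlim e_nX$ is $(x_n)\mapsto\sup x_n$. So $\mathcal C^B\simeq\mathcal C^M$.

However, no Cauchy bimodule $P$ from $M$ to $B$ induces an equivalence. A cover $V\to1$ is nonempty, so it has a point. Hence $U_M(P\otimes_B-)$ is a retract of $X\mapsto X_m$ for some $m$. Take $X_n=1$ for $n\le m$ and $X_n=\{0<1\}$ for $n>m$. This $B$-object is not terminal, but $P\otimes_BX$ is.

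## 7. Lie groupoids: proof of Theorem C

Part 1 is Proposition 3.2 for the descent site $\mathbf{Man}$.

For Part 2, let $R:\mathbf{Man}^G\to\mathbf{Man}^H$ be any equivalence. We first show that it is a $\mathbf{Man}$-functor. The argument is modelled on the classification of product-preserving functors on manifolds [KMS, Chapter VIII].

**Step 1: $R$ preserves the real line.** Put $\mathcal A=R\Delta_G\mathbb R$. This is a commutative ring object of $\mathbf{Man}^H$. So it is a submersion over $H_0$ with smooth, equivariant, fibrewise ring operations.

If $Y\cong RX$, then $\mathrm{Hom}(Y,\mathcal A)$ is isomorphic to the ring of invariant smooth functions on $X$. Since $R$ preserves the empty object and the coproduct $1\sqcup1$, we obtain two properties.

- **(α)** $\mathrm{Hom}(Y,\mathcal A)$ is a reduced real algebra in which every $1+f^2$ is invertible. It is zero only if $Y$ is empty.
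- **(β)** Every idempotent in $\mathrm{Hom}(Y,\mathcal A)$ factors through $(0,1):1\sqcup1\to\mathcal A$.

Each fibre $\mathcal A_x$ is an abelian Lie group under addition. The homomorphism $\mathbb R\to\mathrm{Hom}(1,\mathcal A)$ makes it a real vector space in which each scalar acts smoothly. Its group of components is then a countable real vector space, hence zero. It is also torsion-free. So $\mathcal A_x$ is isomorphic to some $\mathbb R^n$ as a Lie group.

The fibrewise exponential map goes from the vertical tangent bundle along the zero section to $\mathcal A$. It is smooth and is a diffeomorphism on each fibre, so it is a diffeomorphism. This makes $\mathcal A$ a vector bundle. Continuous additive maps of finite-dimensional real vector spaces are linear. Hence the multiplication is fibrewise bilinear, and $H$ acts by algebra isomorphisms.

At an idempotent $e$, the fibre derivative of $a\mapsto a^2-a$ is multiplication by $2e-1$. This is invertible because $(2e-1)^2=1$. So the idempotents form an invariant submanifold of $\mathcal A$ that is étale over $H_0$. Applying (β) to its inclusion shows that each $\mathcal A_x$ has no idempotents other than $0$ and $1$.

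Every nonzero $\mathcal A_x$ is therefore a finite-dimensional local algebra. Applying (α) to the identity map of $\mathcal A$ shows that every $1+a^2$ is invertible. So the residue field is $\mathbb R$ rather than $\mathbb C$.

Let $O_n\subseteq H_0$ be the invariant open set on which $\mathcal A$ has rank $n$. Since $\mathrm{Hom}(O_0,\mathcal A)=0$, property (α) gives $O_0=\varnothing$.

For $n\ge1$, the maximal ideals over $O_n$ are the kernels of the nonzero linear forms $a\mapsto\operatorname{tr}(a\cdot-)$. So they form an invariant subbundle $N$ of rank $n-1$. Its inclusion $f:N\to\mathcal A$ satisfies $f^n=0$, so $f=0$ by (α). Hence $O_n$ is empty unless $n=1$.

It follows that $(x,\lambda)\mapsto\lambda1_x$ is an isomorphism of ring objects $\Delta_H\mathbb R\cong\mathcal A$.

**Step 2: $R$ preserves all trivial actions.** Smooth maps $X\to M$ correspond bijectively to unital algebra homomorphisms $C^\infty(M)\to C^\infty(X)$ [KMS, §35]. Every unital ring homomorphism between these algebras is $\mathbb R$-linear, because the only ring endomorphism of $\mathbb R$ is the identity. Also, a map $X\to M$ is invariant exactly when all the functions it pulls back are invariant. Hence
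$$\mathrm{Hom}(X,\Delta_GM)\cong\mathrm{Ring}\big(C^\infty(M),\mathrm{Hom}(X,\Delta_G\mathbb R)\big),$$
naturally in $X$ and $M$. The same holds for $H$.

By Step 1, we get natural bijections
$$\mathrm{Hom}(RX,R\Delta_GM)\cong\mathrm{Hom}(RX,\Delta_HM).$$
The Yoneda lemma gives $R\Delta_G\cong\Delta_H$.

**Step 3: conclusion.** The equivalence $R$ is now a left exact $\mathbf{Man}$-functor. The map $RW_G\to1$ is a regular epimorphism because $W_G\to1$ is. Its underlying map is a submersion, so its image is an invariant open subset of $H_0$. This image is a subobject of $1$ through which a regular epimorphism factors, so it is all of $H_0$.

Thus $RW_G\to1$ is a cover. The same argument applies to the adjoint inverse of $R$, with its induced $\mathbf{Man}$-structure. Proposition 3.2 and Corollary 3.3 give $R\cong P^*$ with $P$ biprincipal. Conversely, every biprincipal $P$ gives an equivalence by Corollary 3.3. ∎
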